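\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathsf D}
\newcommand{\gb}{\mathsf b}
\newcommand{\gc}{\mathsf c}
\newcommand{\hi}{\hat\iota}
\newcommand{\hl}{\hat\ell}
\newcommand{\DZH}{D_{\wh Z,\wh H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
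\numberwithin{equation}{section}

\begin{document}

\title{T-duality and the cohomology of the exotic chiral de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ and $\wh Z$ be T-dual principal torus bundles with fluxes $H$ and $\wh H$. For circle bundles, Linshaw and Mathai introduced the exotic chiral de Rham complex of $\wh Z$, together with a linear T-duality isomorphism from the twisted chiral de Rham complex of $Z$ which intertwines the differentials in weight zero. In this paper, we construct a T-duality isomorphism which intertwines the differentials in all weights, for tori of any rank. As a consequence, we prove their conjecture that the exotic chiral de Rham complex is quasi-isomorphic to its weight zero subcomplex. We also answer their question about more general manifolds with line bundles. We attach a chiral complex to every manifold that carries the exotic differential of Han and Mathai, with no freeness assumption on the action, and we show that its cohomology vanishes in positive weight. For a T-dual pair, its BRST cohomology is the vertex algebra of Linshaw and Mathai.
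\end{abstract}

\maketitle

\section{Introduction}

Exotic differential forms were introduced by Han and Mathai \cite{HM15,HM18}, and we begin by describing them. Let $N$ be a manifold with a circle action generated by a vector field $v$. Let $\xi$ be an equivariant line bundle on $N$ with an invariant connection, and let $\wh H$ be a closed $3$-form such that
\begin{equation}\label{intro:flat}
(\nabla^{\xi}-\iota_v+\wh H)^2+\Lie_v=0 .
\end{equation}
For each $n\in\ZZ$, the invariant forms with values in $\xi^n=\xi^{\otimes n}$ then make up a $\ZZ_2$-graded complex
\begin{equation}\label{intro:exotic}
\big(\Omega(N,\xi^n)^{v},\ \nabla^{\xi^n}-n\iota_v+\wh H\big).
\end{equation}

The main example comes from T-duality. Let $(Z,H)$ and $(\wh Z,\wh H)$ be T-dual circle bundles over $M$, in the sense of Bouwknegt, Evslin and Mathai \cite{BEM}. Take $N=\wh Z$, and let $\xi$ be the pullback of the line bundle associated to $Z$. It is shown in \cite{HM18} that the Fourier component $\Omega_{-n}(Z)$, with differential $d+H$, is isomorphic to \eqref{intro:exotic} up to a shift of degree and a sign. Thus momentum on $Z$ becomes winding on $\wh Z$. The T-duality of \cite{BEM} was extended to principal torus bundles in \cite{BHM}.

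\subsection{Chiralization}
The chiral de Rham complex $\Omega^{\ch}(Z)$ of Malikov, Schechtman and Vaintrob \cite{MSV} is a vertex algebra graded by conformal weight, with $\Omega(Z)$ in weight zero. Linshaw and Mathai equipped it with a twisted differential $D_H$ whose cohomology lies in weight zero \cite{LM15}. In \cite{LM21} they chiralized the dual side for circle bundles. They defined a vertex algebra $\cA^{\ch}(\wh Z)=\bigoplus_n\cA^{\ch}_n(\wh Z)$ with a weight filtration $\cA^{\ch}(\wh Z)_{[m]}$ and a differential $\DZH$, such that the lowest filtered piece is the sum of the complexes \eqref{intro:exotic}. Their main theorem is a degree shifting linear isomorphism
$$\tau^{\ch}:\Omega^{\ch}_{-n}(Z)\to\cA^{\ch}_n(\wh Z)$$
which extends the map of Han and Mathai. It intertwines the differentials in weight zero, but in general not in positive weight. They conjectured that the inclusions
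\begin{equation}\label{intro:conj}
\big(\cA^{\ch}(\wh Z)_{[0]},\DZH\big)\hookrightarrow\big(\cA^{\ch}(\wh Z)_{[m]},\DZH\big)\hookrightarrow\big(\cA^{\ch}(\wh Z),\DZH\big)
\end{equation}
are nevertheless quasi-isomorphisms, and proved this when both bundles are trivial and both fluxes vanish. They also asked whether the construction extends to more general manifolds with line bundles. We know of no later progress on either problem.

In this paper we solve both problems, and we work throughout with tori of arbitrary rank $r$. We show that the weight filtration on $\cA^{\ch}(\wh Z)$ comes from a grading, and we realize $\tau^{\ch}$ as the spectral flow of a $bc$-system. This requires amending the recursive definition of $\tau^{\ch}$ in \cite{LM21} on one family of generators; see Remark \ref{rem:recursion}. The failure of $\tau^{\ch}$ to be a chain map then turns out to be a single mode of the field $H(z)$, which can be removed by conjugation. Our main result (Theorem \ref{thm:main}) is that, for an explicit operator $\Gamma^H_1$ which lowers weight by one, the map $T^{\ch}=\tau^{\ch}\circ\exp(\Gamma^H_1)$ is a filtered isomorphism
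\begin{equation}\label{intro:main}
T^{\ch}:\Omega^{\ch,\bar k}_{-n}(Z)\to\cA^{\ch,\overline{k+r}}_n(\wh Z),\qquad T^{\ch}\circ D_H=(-1)^r\,\DZH\circ T^{\ch},
\end{equation}
for all $n\in\ZZ^r$ and in all weights. It follows that the maps \eqref{intro:conj} are homotopy equivalences for every T-dual pair (Corollary \ref{cor:conj}). The identity $(\DZH)^2=0$, which takes a long computation in \cite{LM21}, is also a consequence.

We then turn to an arbitrary manifold $N$ satisfying \eqref{intro:flat} or its higher rank analogue. The action may have fixed points, so there need not be a T-dual manifold. We construct a sheaf of weight graded vertex algebras $\cC$ on $N$ with a square-zero operator $\cD$. Its weight zero part is given by \eqref{intro:exotic}, and it is contractible in positive weight (Theorem \ref{thm:general}). The complex $\cC$ is a relative BRST complex, and it has an underived version $\cR$. When $N=\wh Z$, the complex $\cR$ is isomorphic to that of Linshaw and Mathai, and $\cC$ is quasi-isomorphic to it through vertex algebra homomorphisms (Theorem \ref{thm:free}). In the presence of fixed points $\cR$ can have cohomology in positive weight, which is why $\cC$ is needed.

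Several of our tools are well known. Free fermions were factored out in \cite{GS}. For spectral flow see \cite{Li}, and see \cite{Bou} for a different use of it on the chiral de Rham complex. The fields $\Gamma^A$ and the quotient of a commutant by a central ideal appear in \cite{LM15}, and relative BRST complexes in \cite{FGZ}. The conjugation in Section \ref{sect:general} is modeled on the Mathai--Quillen isomorphism \cite{MQ,Kal}, whose chiral form is in \cite{LL}. The constraints \eqref{def:B} are those of an extended action in the sense of \cite{BCG}.

\section{Vertex algebras}

We refer to \cite{K} and \cite[Section 2]{LM21} for the basic definitions. Our vertex algebras are superalgebras over $\CC$ with a weight grading $V=\bigoplus_{m\geq0}V[m]$, and we set $V_{[m]}=\bigoplus_{k\leq m}V[k]$. All brackets are supercommutators. For homogeneous $a\in V$, the mode $a_k=a_{(k+{\rm wt}(a)-1)}$ lowers weight by $k$. The mode $a_{(0)}$ is always a derivation. We say that $a$ and $b$ {\it commute} if all their modes do. In this case we write $ab$ for the normally ordered product, and
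\begin{equation}\label{modes}
(ab)_k=\sum_{m\in\ZZ}a_{k-m}b_m .
\end{equation}
The indices $i,j$ run from $1$ to $r$, and are summed when repeated.

Let $\cE$ be the $bc$-system of rank $r$. It has odd generators $b_i$ of weight one and $c^i$ of weight zero, whose only nonzero brackets are $[b_{i,k},c^j_m]=\delta_i^j\delta_{k+m,0}$.

\begin{lemma}\label{lem:factor}
Suppose that $V$ contains $\cE$ as a graded subalgebra, and let $W$ be the commutant of $\cE$. Then $V\cong W\otimes\cE$. A derivation of $V$ which kills $b_i$ and $c^i$ preserves $W$ and acts on the first factor.
\end{lemma}

\begin{proof}
The space $W$ is the joint kernel of the annihilation operators $b_{i,k}$, $k\geq0$, and $c^i_k$, $k>0$. If $x$ is one of these and $y$ is its conjugate creation operator, then $xy$ and $yx$ are complementary projections, and $V=\ker x\oplus y\ker x$. The projections for different pairs commute, and each vector is killed by all but finitely many $x$. Hence $V$ is freely generated by $W$ over the exterior algebra of creation operators. So the multiplication $W\otimes\cE\to V$, a homomorphism because the factors commute, is bijective. The last statement is clear.
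\end{proof}

Let $\wh\cE$ be a second $bc$-system, with generators $\hat b^i$ of weight one and $\hat c_i$ of weight zero. There is a vertex algebra isomorphism
$$\phi:W\otimes\cE\to W\otimes\wh\cE,\qquad \phi|_W={\rm Id},\qquad\phi(c^i)=\hat b^i,\qquad\phi(b_i)=\hat c_i.$$
It does not preserve weight. Below, the modes $\phi(x)_k$ are indexed using the weight of $\phi(x)$ in $W\otimes\wh\cE$.

\begin{lemma}\label{lem:flow}
There is a unique linear map $\tau:W\otimes\cE\to W\otimes\wh\cE$ such that $\tau(1)=\hat c_1\cdots\hat c_r$ and
\begin{equation}\label{flow}
\tau\circ x_k=(-1)^{r|x|}\,\phi(x)_k\circ\tau,\qquad k\in\ZZ,
\end{equation}
whenever $x=wb_i$ or $x=wc^{i_1}\cdots c^{i_s}$, with $s\geq0$ and $w\in W$ homogeneous. It is a weight preserving isomorphism of parity $r$. If $\delta$ is an odd operator on $W$, then $\tau\delta=(-1)^r\delta\tau$.
\end{lemma}

\begin{proof}
The operators $(-1)^r\hat b^i_k$ and $(-1)^r\hat c_{i,k}$ satisfy the same Clifford relations as $c^i_k$ and $b_{i,k}$. The vector $\hat c_1\cdots\hat c_r$ is killed by $\hat b^i_k$ for $k>0$ and by $\hat c_{i,k}$ for $k\geq0$, and these are the conditions which define the vacuum of $\cE$. Both Clifford modules are irreducible, so we get an isomorphism $\sigma:\cE\to\wh\cE$ with $\sigma(1)=\hat c_1\cdots\hat c_r$. It preserves weight. Set $\tau(w\otimes e)=(-1)^{r|w|}w\otimes\sigma(e)$. The last statement, and \eqref{flow} for $x=w,b_i,c^i$, follow from the sign rule. The remaining cases follow from \eqref{modes}. The map is unique because these modes generate $W\otimes\cE$ from $1$.
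\end{proof}

\section{The chiral de Rham complex}

Let $Y$ be a smooth manifold. All forms and vector fields are complex. We need the following facts about $\Omega^{\ch}_Y$, for which see \cite{MSV,LL} and \cite[Sections 3 and 4]{LM21}. Each weight space is a sheaf, and the weight zero space is the sheaf of differential forms. On an open set $U$ with coordinates $\gamma^p$, the algebra $\Omega^{\ch}(U)$ is generated by smooth functions, even fields $\beta^p$, and odd fields $b^p,c^p$. As a vector space it is the tensor product of $C^\infty(U)$ with the free supercommutative algebra on $\gamma^p_{-k},\beta^p_{-k},b^p_{-k},c^p_{1-k}$, $k>0$.

There is a square-zero odd derivation $D$ which preserves weight and extends $d$. A vector field $X=\sum f_p\,\partial/\partial\gamma^p$ gives globally defined fields $\iota_X=\sum f_pb^p$ and $L_X=D\iota_X$ of weight one. Forms commute with each other, contractions commute with each other, and
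\begin{equation}\label{cartan}
\begin{aligned}
[L_{X,k},\iota_{X',m}]&=\iota_{[X,X'],k+m}, &\qquad [L_{X,k},L_{X',m}]&=L_{[X,X'],k+m},\\
[\iota_{X,k},\omega_m]&=(\iota_X\omega)_{k+m}, & [L_{X,k},\omega_m]&=(\Lie_X\omega)_{k+m}.
\end{aligned}
\end{equation}
Finally, the weight two field $G=\sum b^p\partial\gamma^p$ is globally defined. It satisfies $[D,G_{-1}]=\partial$ and $[D,G_0]=L_0$, where $L_0$ is the weight operator.

For any form $\omega$ we define a field of weight one,
$$\Gamma^\omega=G_{-1}\omega=\sum_p\partial\gamma^p\,(\iota_{\partial/\partial\gamma^p}\omega).$$
These fields lie in the commutative subalgebra generated by forms, and $\Gamma^f=0$ for functions $f$.

\begin{lemma}\label{lem:gamma}
The following hold for all forms $\omega$ and vector fields $X$.
\begin{enumerate}
\item $[G_0,\omega_k]=\Gamma^\omega_k$, $\ [G_0,\iota_{X,k}]=0$, and $[G_0,L_{X,k}]=-k\,\iota_{X,k}$.
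\item $[D,\Gamma^\omega_k]=-k\,\omega_k-\Gamma^{d\omega}_k$.
\item $[\iota_{X,m},\Gamma^\omega_k]=-\Gamma^{\iota_X\omega}_{k+m}$ and $[L_{X,m},\Gamma^\omega_k]=\Gamma^{\Lie_X\omega}_{k+m}+m\,(\iota_X\omega)_{k+m}$.
\item Any product of $m+1$ operators of the form $\Gamma^\omega_0$ vanishes on $\Omega^{\ch}(Y)[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The OPE of $G$ with $\omega$ has only a simple pole, with residue $\Gamma^\omega$. This gives the first formula of (1). The second holds because $G$ and $\iota_X$ are built from functions and the $b^p$. Then $[G_0,[D,\iota_{X,k}]]=[L_0,\iota_{X,k}]$ gives the third. For (2), use $D\Gamma^\omega+\Gamma^{d\omega}=\partial\omega$ and $(\partial\omega)_k=-k\omega_k$. Part (3) follows from (1), \eqref{cartan} and the Jacobi identity.

Part (4) can be checked in coordinates, where
$$\Gamma^\omega_0=-\sum_p\sum_{k\neq0}k\,\gamma^p_k\,(\iota_{\partial/\partial\gamma^p}\omega)_{-k}.$$
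All modes which occur supercommute, and every term has a factor which strictly lowers weight. In a product of $m+1$ terms, let these factors act first. They annihilate the weight $m$ space.
\end{proof}

\subsection{The twisted differential}
Let $H$ be a closed $3$-form on $Y$. The twisted differential of \cite{LM15} is $D_H=D+H_0$. The twisted algebra $\Omega^{\ch,H}(Y)$ used in \cite{LM21} is isomorphic to $\Omega^{\ch}(Y)$, compatibly with $D$, by \cite[Theorem 3]{LM15}, and we identify the two. The first part of the next lemma is \cite[Theorem 2]{LM15}. The second part will provide the correction term in \eqref{intro:main}.

\begin{lemma}\label{lem:gauge}
\begin{enumerate}
\item The complex $(\Omega^{\ch}(Y)[m],D_H)$ is contractible for $m>0$.
\item We have $\exp(\Gamma^H_1)\,D_H\,\exp(-\Gamma^H_1)=D_H+H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[D_H,G_0]=L_0+\Gamma^H_0$. This operator commutes with $D_H$, and it is invertible in weight $m>0$ by Lemma \ref{lem:gamma}(4). So $G_0(m+\Gamma^H_0)^{-1}$ is a contracting homotopy.

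The operator $\Gamma^H_1$ is even and lowers weight, so its exponential is a finite sum on each vector. It commutes with $H_0$ and $H_1$, and $[\Gamma^H_1,D]=H_1$ by Lemma \ref{lem:gamma}(2). This proves (2).
\end{proof}

\section{Fourier decomposition}

Let $P\to N$ be a principal bundle for a torus $\TT$ of rank $r$. Let $u_1,\dots,u_r$ be the generators of the circle factors, normalized to have integer eigenvalues on functions. Fix a connection $A^i$, possibly complex, with $A^i(u_j)=\delta^i_j$ and curvature $F^i=dA^i$. Write $\iota_i=\iota_{u_i}$ and $\ell_i=L_{u_i}$.

By \eqref{cartan}, the fields $b_i=\iota_i$ and $c^i=A^i$ generate a copy of $\cE$. For $U\subseteq N$ open, let $\cW_P(U)$ be its commutant in $\Omega^{\ch}(P|_U)$. We write $\cW_P$, or just $\cW$, for the global sections. By Lemma \ref{lem:factor},
\begin{equation}\label{split}
\Omega^{\ch}(P)=\cW_P\otimes\cE .
\end{equation}
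For $n\in\ZZ^r$, let $\Omega^{\ch}_{-n}(P)$ be the subspace where $\ell_{i,0}=-n_i$, and let $\cW_n=\cW\cap\Omega^{\ch}_{-n}(P)$. Let $\xi^n$ be the line bundle on $N$ whose sections are the functions on $P$ with $u_if=-n_if$. It has the connection $\nabla^n=d+n_iA^i$.

As in \cite{LM21}, we allow all smooth functions on $P$, so $\cW$ is a completion of $\bigoplus_n\cW_n$. The differentials, isomorphisms and homotopies below all commute with the $\ell_{i,0}$. Therefore our results hold both for the full spaces and for each Fourier component.

\begin{lemma}\label{lem:nabla}
The fields $\ell_i$ and $F^i$ lie in $\cW$, and
\begin{equation}\label{decomp}
D=\nabla+(\ell_iA^i)_0+(F^i\iota_i)_0,
\end{equation}
where $\nabla=\nabla_P$ is an odd, weight preserving derivation of $\cW$. Moreover:
\begin{enumerate}
\item If $w\in\cW$ commutes with all $\ell_i$ and $F^i$, then $\nabla w=Dw$.
\item $\nabla^2=-(\ell_iF^i)_0$.
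\item $\cW_n[0]=\Omega(N,\xi^n)$, and $\nabla$ acts on this space as $\nabla^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cartan}, the fields $\ell_i$ and $F^i$ commute with $\cE$ and with each other. The fields $\ell_iA^i$ and $F^i\iota_i$ have weight one, so the last two terms of \eqref{decomp} are derivations. Their sum sends $A^j\mapsto F^j$ and $\iota_j\mapsto\ell_j$, as $D$ does. Hence the difference $\nabla$ kills $\cE$, and Lemma \ref{lem:factor} applies. Part (1) is now clear, and it gives $\nabla\ell_i=\nabla F^i=0$.

It follows that $\nabla$ anticommutes with the other two terms of \eqref{decomp}. Each of those squares to zero, and their bracket is $(\ell_iF^i)_0$ by \eqref{modes}. So (2) follows from $D^2=0$. Finally, $\cW[0]$ consists of the horizontal forms on $P$, and on these $\nabla=d-A^i\wedge\Lie_{u_i}$. This is (3).
\end{proof}

\section{Exotic chiral de Rham complex}

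Let $Z\to M$ and $\wh Z\to M$ be T-dual principal bundles for $\TT$ and the dual torus $\wh\TT$, as in \cite[Section 2]{BHM}. Thus we have connections $A^i$ and $\wh A_i$ with curvatures $F^i$ and $\wh F_i$, and a $3$-form $H^3$ on $M$, such that the fluxes
$$H=H^3+A^i\wedge\wh F_i,\qquad\wh H=H^3+\wh A_i\wedge F^i$$
are closed. For $r=1$ this is the setting of \cite{LM21}, where $\wh F$ and $F$ are also denoted by $H^2$ and $\wh H^2$. Let $v^i$ be the generators of $\wh\TT$, with $\wh A_i(v^j)=\delta_i^j$.

We rename the generators $\hat c_i$ and $\hat b^i$ of $\wh\cE$ as $\wh A_i$ and $\hi^i$, and define the {\it exotic chiral de Rham complex} to be
\begin{equation}\label{def:A}
\cA^{\ch}(\wh Z)=\cW_Z\otimes\wh\cE,\qquad\cA^{\ch}_n(\wh Z)=(\cW_Z)_n\otimes\wh\cE .
\end{equation}
It is graded by weight, with ${\rm wt}(\wh A_i)=0$ and ${\rm wt}(\hi^i)=1$. The same definition applies over any open subset of $M$. By Lemma \ref{lem:nabla}(3),
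$$\cA^{\ch}_n(\wh Z)[0]=\Omega(M,\xi^n)\otimes\Lambda[\wh A_1,\dots,\wh A_r]=\Omega(\wh Z,\xi^n)^{\wh\TT}$$
is the space of exotic differential forms, and $\hi^i_0$ acts on it as contraction with $v^i$. From \eqref{split} we have the vertex algebra isomorphism
$$\phi^{\ch}:\Omega^{\ch}(Z)\to\cA^{\ch}(\wh Z),\qquad\phi^{\ch}|_{\cW}={\rm Id},\qquad A^i\mapsto\hi^i,\qquad\iota_i\mapsto\wh A_i .$$

We now compare this with \cite[Section 6]{LM21}, where $r=1$. There the exotic algebra is presented locally by generators and relations, chosen so that it is isomorphic to $\Omega^{\ch}(Z)$ by a map also called $\phi^{\ch}$. We use that isomorphism to identify it with \eqref{def:A}. Thus the relations are always those transported from $\Omega^{\ch}(Z)$, and we make no use of the tables of OPEs in \cite{LM21}. The generators $f,\omega,\wh A,\iota_X,\Gamma^A$ keep their names. Here $f$ and $\omega$ come from $M$, and $X$ is the horizontal lift of a vector field on $M$. The other generators are
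$$s^n_\alpha=e^{-n\theta_\alpha},\qquad\iota_{\wh A}=\hi,\qquad L_A=\ell,\qquad L^{\rm ex}_X=\phi^{\ch}(D\iota_X)+\iota_XH^3,$$
where $\theta_\alpha$ is a local fiber coordinate, and $L^{\rm ex}_X$ is our name for their $L_X$. Their weight filtration is the smallest one, compatible with all vertex algebra products, in which functions, $\omega$ and $\wh A$ have weight zero and the remaining generators have weight at most one.

\begin{lemma}\label{lem:filtration}
The weight filtration of \cite{LM21} is the filtration $\cA^{\ch}(\wh Z)_{[m]}$ associated to the grading of \eqref{def:A}.
\end{lemma}

\begin{proof}
The fields $\iota_X$ and $\Gamma^A$ lie in $\cW[1]$, by \eqref{cartan} and Lemma \ref{lem:gamma}(3). Since $\iota_X$ commutes with $\ell$ and $F_{(0)}\iota_X=-\iota_XF$, equation \eqref{decomp} gives
\begin{equation}\label{LX}
D\iota_X=\nabla\iota_X+(\iota_XF)\,\iota_u,\qquad L^{\rm ex}_X=\nabla\iota_X+(\iota_XF)\wh A+\iota_XH^3 .
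\end{equation}
The last two terms of $L_X^{\rm ex}$ have weight zero for both filtrations. So we may replace the generator $L^{\rm ex}_X$ by $\nabla\iota_X$ without changing the filtration. All generators are then homogeneous for our grading, of exactly the assigned weights, and the claim follows.
\end{proof}

\section{Chiral Han-Mathai map}

Let $\tau^{\ch}:\Omega^{\ch}(Z)\to\cA^{\ch}(\wh Z)$ be the map of Lemma \ref{lem:flow} for $W=\cW_Z$. A superscript $\bar k\in\ZZ_2$ will denote parity.

\begin{theorem}\label{thm:tau}
The map $\tau^{\ch}$ restricts to isomorphisms
$$\Omega^{\ch,\bar k}_{-n}(Z)[m]\to\cA^{\ch,\overline{k+r}}_n(\wh Z)[m],\qquad n\in\ZZ^r,\quad m\geq0,$$
and it intertwines the module structures through $\phi^{\ch}$ in the sense of \eqref{flow}. For $r=1$, its weight zero part is the Han-Mathai map, normalized as in \cite{LM21}.
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{lem:flow}, since $\tau^{\ch}$ commutes with the modes of $\ell_i\in\cW$. If $r=1$ and $\omega_0,\omega_1$ are horizontal forms on $Z$, then \eqref{flow} gives $\tau^{\ch}(\omega_0+A\wedge\omega_1)=\wh A\wedge\omega_0-\omega_1$. This is the Han-Mathai map with $1\mapsto\wh A$ and $A\mapsto-1$.
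\end{proof}

\begin{remark}\label{rem:recursion}
In \cite[Section 7]{LM21}, $\tau^{\ch}$ is defined by imposing \eqref{flow} on generators, and for $x=D\iota_X$ the mode $\phi^{\ch}(x)_k$ is taken to be $\phi^{\ch}(x)_{(k)}$. When $F=0$, this is our map. When $\iota_XF\neq0$, the rule cannot hold as stated. Applied to the vector $A$ with $k=0$, it would give
$$-(\iota_XF)\wh A=\tau^{\ch}\big((D\iota_X)_0A\big)=\phi^{\ch}(D\iota_X)_{(0)}(-1)=0.$$
The reason is that $\phi^{\ch}(D\iota_X)$ is not homogeneous. The rule has to be applied separately to the two summands of $D\iota_X$ in \eqref{LX}, and it then defines the map above.
\end{remark}

\section{Differential structure on $\cA^{\ch}(\wh Z)$}

Let $D_{\wh Z}=\phi^{\ch}\circ D\circ(\phi^{\ch})^{-1}$. The exotic differential is
\begin{equation}\label{def:DZH}
\begin{split}
\DZH={}&D_{\wh Z}-(\wh A_iF^i)_{(0)}+(\wh F_i\hi^i)_{(0)}-(\hi^i\ell_i)_{(0)}+H^3_{(0)}\\
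&+(\hi^i\ell_i)_{(1)}+(\wh F_i\hi^i)_{(1)}+\wh H_{(-1)} .
\end{split}
\end{equation}
For $r=1$ this is, term by term, the operator $D_{\wh Z}+D^0+\cdots+D^6$ of \cite[Section 8]{LM21}. By \eqref{decomp} we have $D_{\wh Z}=\nabla+(\hi^i\ell_i)_{(0)}+(\wh A_iF^i)_{(0)}$, so two pairs of terms cancel. The fields $\hi^i\ell_i$, $\wh F_i\hi^i$ and $\wh H$ have weights $2$, $1$ and $0$. Indexing the modes by weight, we obtain
\begin{equation}\label{DZHgraded}
\DZH=\wh D+H^3_1+(\wh F_i\hi^i)_1,\qquad\text{where}\qquad\wh D=\nabla+(\ell_i\hi^i)_0+(\wh F_i\hi^i)_0+\wh H_0 .
\end{equation}
The operator $\wh D$ preserves weight, and the other two terms lower it by one. On $\cA^{\ch}_n(\wh Z)[0]$, the sum $\nabla+(\wh F_i\hi^i)_0$ is the covariant derivative $\nabla^n$ on $\wh Z$. So both $\wh D$ and $\DZH$ restrict to the exotic differential $\nabla^n-n_i\iota_{v^i}+\wh H$.

Our main result is the following.

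\begin{theorem}\label{thm:main}
For every T-dual pair of principal torus bundles of rank $r$:
\begin{enumerate}
\item $\tau^{\ch}\circ D_H=(-1)^r\,\wh D\circ\tau^{\ch}$.
\item $\tau^{\ch}\circ(D_H+H_1)=(-1)^r\,\DZH\circ\tau^{\ch}$.
\item The map $T^{\ch}=\tau^{\ch}\circ\exp(\Gamma^H_1)$ is an isomorphism $\Omega^{\ch}(Z)\to\cA^{\ch}(\wh Z)$ which agrees with $\tau^{\ch}$ in weight zero. It maps $\Omega^{\ch,\bar k}_{-n}(Z)_{[m]}$ onto $\cA^{\ch,\overline{k+r}}_n(\wh Z)_{[m]}$ for all $n$ and $m$, and
$$T^{\ch}\circ D_H=(-1)^r\,\DZH\circ T^{\ch}.$$
\end{enumerate}
In particular, $\wh D$ and $\DZH$ are square-zero, and they are conjugate by a filtered automorphism.
\end{theorem}

\begin{proof}
By \eqref{decomp},
$$D_H=\nabla+(\ell_iA^i)_0+(F^i\iota_i)_0+H^3_0+(\wh F_iA^i)_0,\qquad H_1=H^3_1+(\wh F_iA^i)_1 .$$
Every term is odd, and is of a type covered by Lemma \ref{lem:flow}. Therefore
\begin{align*}
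(-1)^r\tau^{\ch}D_H(\tau^{\ch})^{-1}&=\nabla+(\ell_i\hi^i)_0+(F^i\wh A_i)_0+H^3_0+(\wh F_i\hi^i)_0,\\
(-1)^r\tau^{\ch}H_1(\tau^{\ch})^{-1}&=H^3_1+(\wh F_i\hi^i)_1 .
\end{align*}
Since $\wh H=H^3+F^i\wh A_i$, comparison with \eqref{DZHgraded} proves (1) and (2).

The operator $\Gamma^H_1$ is even and lowers weight. It commutes with $\ell_{i,0}$ by Lemma \ref{lem:gamma}(3), because $H$ is invariant. So $\exp(\Gamma^H_1)$ is an automorphism of each $\Omega^{\ch,\bar k}_{-n}(Z)_{[m]}$, and it is the identity for $m=0$. By Lemma \ref{lem:gauge}(2) and part (2),
$$T^{\ch}D_H=\tau^{\ch}(D_H+H_1)\exp(\Gamma^H_1)=(-1)^r\DZH\,T^{\ch}.$$
Together with Theorem \ref{thm:tau}, this proves (3).
\end{proof}

\begin{corollary}\label{cor:conj}
For all $m\geq0$, the inclusions \eqref{intro:conj} are homotopy equivalences, and the same holds in each Fourier component. The cohomology of $(\cA^{\ch}_n(\wh Z),\DZH)$ vanishes for $n\neq0$, and
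$$H^{\bar k}\big(\cA^{\ch}(\wh Z),\DZH\big)\cong H^{\bar k}\big(\cA^{\ch}_0(\wh Z),\DZH\big)\cong H^{\bar k}(\wh Z,\wh H).$$
\end{corollary}

\begin{proof}
The map $T^{\ch}$ identifies \eqref{intro:conj} with the inclusions $\Omega(Z)\hookrightarrow\Omega^{\ch}(Z)_{[m]}\hookrightarrow\Omega^{\ch}(Z)$ of $D_H$-complexes. These are direct sums of weight spaces, and the positive weight spaces are contractible by Lemma \ref{lem:gauge}(1).

The rest is a statement about weight zero. On $\Omega_{-n}(Z)$ we have $[d+H,\iota_{u_i}]=-n_i+\wh F_i\wedge$, which is invertible if $n_i\neq0$. Also, twisted cohomology on $Z$ and $\wh Z$ is computed by invariant forms, and $\cA^{\ch}_0(\wh Z)[0]$ is the complex $(\Omega(\wh Z)^{\wh\TT},d+\wh H)$.
\end{proof}

\begin{remark}
Since $H_1(\iota_X)=\iota_XH$ for every vector field $X$ on $Z$, part (2) of the theorem shows that $\tau^{\ch}$ itself intertwines $D_H$ with $(-1)^r\DZH$ if and only if $H=0$. In particular, it does so in the case treated in \cite[Section 9]{LM21}, contrary to the last sentence there.
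\end{remark}

\begin{remark}
A general invariant closed $3$-form on $Z$ is a sum $H=\sum_{s=0}^3H^{(s)}$, where $H^{(s)}$ has $s$ factors $A^i$, and it need not admit a dual torus bundle \cite{BHM}. Replace $H^3_k+(\wh F_i\hi^i)_k$ by $\sum_s\phi^{\ch}(H^{(s)})_k$ for $k=0,1$ in \eqref{DZHgraded}. Then Theorem \ref{thm:main} and the first sentence of Corollary \ref{cor:conj} hold for $\cW_Z\otimes\wh\cE$, with the same proofs.
\end{remark}

\section{General manifolds with line bundles}\label{sect:general}

Let $N$ be any manifold, and let $P\to N$ be a principal $\TT$-bundle with connection $A^i$. Equivalently, we are given $r$ line bundles with connections of curvature $F^i$. Let $v^1,\dots,v^r$ be commuting vector fields on $N$, and let $\wh H$ be a closed $3$-form such that
\begin{equation}\label{datum}
\iota_{v^i}\wh H=F^i,\qquad\iota_{v^i}F^j=0 .
\end{equation}
The $v^i$ may have zeros, and need not generate a torus action. For $r=1$, the second equation follows from the first. Moreover, separating \eqref{intro:flat} by degree shows that it says precisely that $\iota_v\wh H=F$ and $\Lie_v=[\nabla^\xi,\iota_v]$. So every complex \eqref{intro:exotic} is covered. For any $r$, the {\it Han-Mathai complex} is the subspace $\Omega(N,\xi^n)^v$ killed by all $[\nabla^n,\iota_{v^i}]$, with differential $\nabla^n-n_i\iota_{v^i}+\wh H$.

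We denote the horizontal lift of $v^i$ to $P$ by the same letter. By \eqref{datum}, these lifts commute with each other and with the $u_j$, and they preserve $A^j$ and $\wh H$. In $\Omega^{\ch}(P)$, set
$$\hi^i=\iota_{v^i},\qquad\hl^i=L_{v^i}.$$
By \eqref{cartan}, the fields $\ell_i,\hl^i,\hi^i,F^i,\wh H$ lie in $\cW=\cW_P$, and the only nonzero brackets among their modes are $[\hi^i_k,\wh H_m]=F^i_{k+m}$. By Lemma \ref{lem:nabla}(1), $\nabla\hi^i=\hl^i$, and $\nabla$ kills the other fields in the list. Define
$$\sD=\nabla+(\ell_i\hi^i)_0+\wh H_0 .$$
The next lemma is the chiral form of \eqref{intro:flat}.

\begin{lemma}\label{lem:square}
The operator $\sD$ commutes with all modes of $\ell_i$ and $\hl^i$, and $\sD^2=(\ell_i\hl^i)_0$.
\end{lemma}

\begin{proof}
The first claim is clear from the relations above. The nonzero contributions to $\sD^2$ are $\nabla^2=-(\ell_iF^i)_0$, $\ [\nabla,(\ell_i\hi^i)_0]=(\ell_i\hl^i)_0$, and $[(\ell_i\hi^i)_0,\wh H_0]=(\ell_iF^i)_0$.
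\end{proof}

To obtain a complex we must set the fields $\hl^i$ equal to zero, and there are two ways to do this. First, for a vertex algebra $E$ containing the $\hl^i$, let $E^{\hl}$ be their commutant, and put
$$\overline E=E^{\hl}\Big/\sum_{i,\ k<0}\hl^i_k\,E^{\hl}.$$
This is the quotient of $E^{\hl}$ by the ideal generated by the central fields $\hl^i$. All modes $\hl^i_k$ act on it by zero. By Lemma \ref{lem:square}, $\sD$ induces a square-zero operator on
$$\cR(N)=\overline{\cW}.$$

Second, let $\cG$ be another $bc$-system, with generators $\gb^i$ of weight one and $\gc_i$ of weight zero. Give them ghost numbers $-1$ and $1$. Ghost number is bounded on each weight space. On $\cW\otimes\cG$ define
$$\cD=\sD+(\ell_i\gb^i)_0-(\hl^i\gc_i)_0 .$$
The {\it exotic chiral de Rham complex of $N$} is
$$\cC(N)=\{x\in\cW\otimes\cG\ |\ \gb^i_0x=\hl^i_0x=0\ \text{for all}\ i\}.$$
Since $\gb^i_0$ and $\hl^i_0$ are derivations, $\cC(N)$ is a vertex algebra. It is graded by weight, and each weight space is the space of global sections of a sheaf on $N$. We write $\cC_n(N)$ for the subspace where $\ell_{i,0}=-n_i$. The role of $\Omega^{\ch}(Z)$ will be played by
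\begin{equation}\label{def:B}
\cB=\{x\in\Omega^{\ch}(P)\ |\ (A^i_0-\hi^i_0)x=\hl^i_0x=0\ \text{for all}\ i\}.
\end{equation}
This is a subcomplex for $D_{\wh H}$, because $[D_{\wh H},A^i_0-\hi^i_0]=-\hl^i_0$ and $[D_{\wh H},\hl^i_0]=0$.

\begin{theorem}\label{thm:general}
Assume \eqref{datum}.
\begin{enumerate}
\item $\cD$ is a square-zero, weight preserving operator on $\cC(N)$, and $(\cC_n(N)[0],\cD)$ is the Han-Mathai complex.
\item There is a weight preserving isomorphism $(\cB,D_{\wh H})\to(\cC(N),(-1)^r\cD)$ of parity $r$.
\item The complex $(\cC(N)[m],\cD)$ is contractible for every $m>0$.
\end{enumerate}
Hence the inclusion of the Han-Mathai complex in $\cC_n(N)$ is a homotopy equivalence for all $n\in\ZZ^r$.
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:square}, $\sD$ anticommutes with the other two terms of $\cD$. Each of these squares to zero, and $[(\ell_i\gb^i)_0,(\hl^j\gc_j)_0]=(\ell_i\hl^i)_0=\sD^2$. So $\cD^2=0$. The relations $[\cD,\gb^i_0]=-\hl^i_0$ and $[\cD,\hl^i_0]=0$ show that $\cD$ preserves $\cC(N)$. In weight zero, the conditions $\gb^i_0x=0$ say that $x\in\cW[0]$, and the conditions $\hl^i_0x=0$ say that $x$ is invariant. On such elements $\cD=\sD$, which is $\nabla^n-n_i\iota_{v^i}+\wh H$ on the component $n$.

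(2) Let $\tau:\Omega^{\ch}(P)=\cW\otimes\cE\to\cW\otimes\cG$ be the map of Lemma \ref{lem:flow}, with $\phi(A^i)=\gb^i$ and $\phi(\iota_i)=\gc_i$. By \eqref{decomp},
\begin{equation}\label{step}
(-1)^r\tau D_{\wh H}\tau^{-1}=\nabla+(\ell_i\gb^i)_0+(F^i\gc_i)_0+\wh H_0 .
\end{equation}
The even operator $R=(\hi^i\gc_i)_0$ preserves weight and raises ghost number, so it is nilpotent on each weight space. We compute
$$[R,\nabla]=-(\hl^i\gc_i)_0,\qquad[R,\gb^i_k]=\hi^i_k,\qquad[R,\wh H_0]=-(F^i\gc_i)_0 .$$
Also, $R$ commutes with all modes of $\ell_i,\hl^i,\hi^i,F^i$ and $\gc_i$. So the double commutators with $R$ vanish, and conjugation by $e^R$ takes \eqref{step} to
$$\nabla-(\hl^i\gc_i)_0+(\ell_i\gb^i)_0+(\ell_i\hi^i)_0+\wh H_0=\cD .$$
Next, $\tau$ carries $A^i_0-\hi^i_0$ to $(-1)^r(\gb^i_0-\hi^i_0)$, and $e^R(\gb^i_0-\hi^i_0)e^{-R}=\gb^i_0$. Both maps commute with $\hl^i_0$ and $\ell_{i,0}$. Therefore $e^R\tau$ restricts to the required isomorphism.

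(3) By (2), it suffices to contract $\cB[m]$. The usual homotopy $G_0$ need not preserve $\cB$, because $[A^j_0-\hi^j_0,G_0]=\Gamma^{A^j}_0$. We replace it by
$$h=G_0-\Gamma^{A^i}_0\,\iota_{i,0}.$$
The contractions of $A^i$ with $u_j$ and $v^j$ are constants, and the corresponding Lie derivatives vanish. So by Lemma \ref{lem:gamma}(3), $\Gamma^{A^i}_0$ commutes with $\iota_{j,0}$, $\hi^j_0$, $\ell_{j,0}$ and $\hl^j_0$. It also commutes with $A^j_0$. Since $[A^j_0-\hi^j_0,\iota_{i,0}]=\delta^j_i$, we get $[A^j_0-\hi^j_0,h]=0$. By Lemma \ref{lem:gamma}(1), $h$ also commutes with $\hl^j_0$ and $\ell_{j,0}$. Hence $h$ preserves $\cB$ and its Fourier components.

The form $\wh H$ is pulled back from $N$, so $[D_{\wh H},\iota_{i,0}]=\ell_{i,0}$. Using Lemma \ref{lem:gamma}(1) and (2), we find
$$[D_{\wh H},h]=L_0+\Theta,\qquad\Theta=\Gamma^{\wh H}_0+\Gamma^{F^i}_0\iota_{i,0}-\Gamma^{A^i}_0\ell_{i,0}.$$
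By Lemma \ref{lem:gamma}(3), the operators $\iota_{j,0}$ and $\ell_{j,0}$ supercommute with each $\Gamma_0$ which appears in $\Theta$. They also preserve weight. Moving them to the right in $\Theta^{m+1}$ and applying Lemma \ref{lem:gamma}(4), we see that $\Theta^{m+1}=0$ in weight $m$. Thus for $m>0$ the operator $m+\Theta$ is invertible on $\cB[m]$. It commutes with $D_{\wh H}$, so $h(m+\Theta)^{-1}$ is a contracting homotopy.
\end{proof}

\begin{remark}
Part (3) is false for $\cR$. Let $N$ be a point, with $r=1$ and $v=0$. Then $\cR(N)=\cW$ and $\sD=0$, so $\ell$ is a nonzero class of weight one. By contrast, the cohomology of $\cC_n(N)$ is $\CC$, in weight zero, for each $n$. This example also shows that the components $n\neq0$ can have cohomology when there are fixed points.
\end{remark}

\section{The case of free actions}

In this section we return to a T-dual pair, and we show that the constructions of Section \ref{sect:general} generalize $\cA^{\ch}(\wh Z)$. Take $N=\wh Z$ and $P=Z\times_M\wh Z$, with the connection pulled back from $Z$. The generators $v^i$ of $\wh\TT$ satisfy \eqref{datum}. Their horizontal lifts generate the principal $\wh\TT$-action on $q:P\to Z$.

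Let $\delta=-(\hl^i\gc_i)_0$ be the BRST differential, which is the part of $\cD$ that raises ghost number. Consider the vertex subalgebra
$$\cC'=\cW_P^{\hl}\otimes\Lambda[\gb^i_{-k}\ |\ k>0]\subseteq\cC(\wh Z).$$
It is preserved by $\cD$. Setting $\gb^i=\hl^i=0$ gives a homomorphism $\cC'\to\cR(\wh Z)$ which carries $\cD$ to $\sD$.

\begin{theorem}\label{thm:free}
\begin{enumerate}
\item There is an isomorphism of weight graded vertex algebras $\cR(\wh Z)\cong\cA^{\ch}(\wh Z)$ which carries $\sD$ to $\wh D$. In particular, $(\cR(\wh Z),\sD)$ is isomorphic to $(\cA^{\ch}(\wh Z),\DZH)$ as a filtered complex.
\item The cohomology of $(\cC(\wh Z),\delta)$ is $\cR(\wh Z)$, in ghost number zero. The vertex algebra homomorphisms
$$(\cC(\wh Z),\cD)\longleftarrow(\cC',\cD)\longrightarrow(\cR(\wh Z),\sD)$$
are quasi-isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with an observation needed for both parts. Set $\wh\Gamma_i=\Gamma^{\wh A_i}$. By Lemma \ref{lem:gamma}(3), these fields lie in $\cW_P$ and
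$$[\hl^i_k,\wh\Gamma_{j,m}]=k\,\delta^i_j\delta_{k+m,0}.$$
Let $E$ be either $\cW_P$ or $\Omega^{\ch}(q^{-1}U)$, for $U\subseteq Z$ open. Let $E^0$ be the joint kernel of the $\hl^i_0$. The nonzero modes of $\hl^i$ and $\wh\Gamma_i$ act on $E^0$ as a Heisenberg algebra, and the weights are bounded below. By the algebraic Stone-von Neumann theorem \cite[Theorem 1.7.3]{FLM}, such a module is the tensor product of its vacuum space with the Fock module. That is,
\begin{equation}\label{heis}
E^0=\cK\otimes\CC[\hl^i_{-k},\wh\Gamma_{i,-k}\ |\ k>0],
\end{equation}
where $\cK\subseteq E^0$ is the joint kernel of the positive modes. For $k>0$, the mode $\hl^i_k$ acts as $k\,\partial/\partial\wh\Gamma_{i,-k}$. Hence $E^{\hl}=\cK\otimes\CC[\hl^i_{-k}]$ and $\overline E\cong\cK$. In particular, each weight space of $U\mapsto\overline{\Omega^{\ch}(q^{-1}U)}$ is a sheaf on $Z$.

(1) Apply Lemma \ref{lem:nabla} to the bundle $q$ with the connection $\wh A_i$. This gives
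$$\Omega^{\ch}(P)=\cW'\otimes\wh\cE,\qquad D=\nabla'+(\hl^i\wh A_i)_0+(\wh F_i\hi^i)_0,$$
where $\wh\cE$ is generated by $\wh A_i$ and $\hi^i$. We claim that $(\overline{\cW'},\nabla')\cong(\Omega^{\ch}(Z),D)$.

Let $\cS=(\cW')^{\hl}\otimes\Lambda[\hi^i_{-k}\ |\ k>0]$ be the commutant of all $\hl^i$ and $\hi^i$, and let $\cI\subseteq\cS$ be the ideal which they generate. Then $\cS/\cI=\overline{\cW'}$. The last two terms of $D$ map $(\cW')^{\hl}$ into $\cI$, so $D$ induces $\nabla'$ on this quotient. Now restrict to a coordinate open set $U\subseteq Z$ with $q^{-1}U\cong U\times\wh\TT$. Up to constants, $\hl^i$ and $\hi^i$ are the fields $\beta$ and $b$ of the angular coordinates. The coordinate description of $\Omega^{\ch}$ shows that $\cS$ is the tensor product of $\Omega^{\ch}(U)$ with the free commutative vertex algebra on $\hl^i$ and $\hi^i$. We obtain an isomorphism $\rho:\cS/\cI\to\Omega^{\ch}(U)$ which commutes with $D$.

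A $\wh\TT$-invariant vector field on $q^{-1}U$ has the form $X=q_*X+g_iv^i$ with $g_i\in C^\infty(U)$, and $g_i\hi^i\in\cI$. Therefore
$$\rho(q^*\omega)=\omega,\qquad\rho(\iota_X)=\iota_{q_*X},\qquad\rho(L_X)=L_{q_*X}.$$
These formulas determine $\rho$ and do not involve the trivialization. So the local isomorphisms glue, which proves the claim.

The modes of $\hl^i$ act by zero after reduction. We conclude that
$$\overline{\Omega^{\ch}(P)}\cong\Omega^{\ch}(Z)\otimes\wh\cE,$$
and that $D$ corresponds to $D\otimes1+(\wh F_i\hi^i)_0$. The fields $A^i,\iota_i,\ell_i$ and the forms on $M$ go to the fields with the same names on $Z$. By \eqref{split}, the left side is $\cR(\wh Z)\otimes\cE$ and the right side is $\cW_Z\otimes\cE\otimes\wh\cE$. Taking commutants of $\cE$ gives $\cR(\wh Z)\cong\cA^{\ch}(\wh Z)$. Subtracting $(\ell_iA^i)_0+(F^i\iota_i)_0$ from both differentials shows that $\nabla_P$ corresponds to $\nabla_Z+(\wh F_i\hi^i)_0$. Hence $\sD$ corresponds to $\wh D$, by \eqref{DZHgraded}. The last assertion of (1) follows from Theorem \ref{thm:main}.

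(2) By \eqref{heis} with $E=\cW_P$,
$$\cC(\wh Z)=\cK\otimes\CC[\hl^i_{-k},\wh\Gamma_{i,-k}]\otimes\Lambda[\gb^i_{-k},\gc_{i,-k}],\qquad\cC'=\cK\otimes\CC[\hl^i_{-k}]\otimes\Lambda[\gb^i_{-k}],$$
where $k$ runs over the positive integers, and
$$\delta=-\sum_{k>0}\Big(\hl^i_{-k}\frac{\partial}{\partial\gb^i_{-k}}+k\,\gc_{i,-k}\frac{\partial}{\partial\wh\Gamma_{i,-k}}\Big).$$
This is a Koszul differential plus a polynomial de Rham differential, in independent variables. So both complexes have $\delta$-cohomology $\cK\cong\cR(\wh Z)$, and the two maps induce this identification. It follows that $\cC(\wh Z)/\cC'$ and the kernel of $\cC'\to\cR(\wh Z)$ are $\delta$-acyclic.

Let $x$ be a $\cD$-cocycle of fixed weight in either of these two complexes. The operator $\cD-\delta$ does not raise ghost number, so the component of $x$ of highest ghost number is $\delta$-closed. Write it as $\delta y$, with $y$ of ghost number one less. Then $x-\cD y$ has smaller highest ghost number. Ghost number is bounded below in each weight, so repeating this step shows that $x$ is $\cD$-exact. Both complexes are therefore $\cD$-acyclic, and the two maps are quasi-isomorphisms.
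\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} E. Bouaziz, Spectral flow equivariance for Calabi-Yau sigma models, arXiv:2407.02152.

\bibitem{BEM} P. Bouwknegt, J. Evslin and V. Mathai, T-duality: topology change from H-flux, Comm. Math. Phys. {\bf 249} (2004), 383--415.

\bibitem{BHM} P. Bouwknegt, K. Hannabuss and V. Mathai, T-duality for principal torus bundles, J. High Energy Phys. {\bf 03} (2004), 018. [arXiv:hep-th/0312284]

\bibitem{BCG} H. Bursztyn, G. Cavalcanti and M. Gualtieri, Reduction of Courant algebroids and generalized complex structures, Adv. Math. {\bf 211} (2007), 726--765.

\bibitem{FGZ} I. Frenkel, H. Garland and G. Zuckerman, Semi-infinite cohomology and string theory, Proc. Nat. Acad. Sci. USA {\bf 83} (1986), 8442--8446.

\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras and the Monster, Academic Press, 1988.

\bibitem{GS} P. Goddard and A. Schwimmer, Factoring out free fermions and superconformal algebras, Phys. Lett. B {\bf 214} (1988), 209--214.

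\bibitem{HM15} F. Han and V. Mathai, Exotic twisted equivariant cohomology of loop spaces, twisted Bismut-Chern character and T-duality, Comm. Math. Phys. {\bf 337} (2015), 127--150. [arXiv:1405.1320]

\bibitem{HM18} F. Han and V. Mathai, T-duality in an H-flux: exchange of momentum and winding, Comm. Math. Phys. {\bf 363} (2018), 333--350. [arXiv:1710.07274]

\bibitem{K} V. Kac, Vertex Algebras for Beginners, second edition, University Lecture Series {\bf 10}, Amer. Math. Soc., 1998.

\bibitem{Kal} J. Kalkman, BRST model for equivariant cohomology and representatives for the equivariant Thom class, Comm. Math. Phys. {\bf 153} (1993), 447--463.

\bibitem{Li} H. Li, The physics superselection principle in vertex operator algebra theory, J. Algebra {\bf 196} (1997), 436--457.

\bibitem{LL} B. Lian and A. Linshaw, Chiral equivariant cohomology I, Adv. Math. {\bf 209} (2007), 99--161.

\bibitem{LM15} A. Linshaw and V. Mathai, Twisted chiral de Rham complex, generalized geometry, and T-duality, Comm. Math. Phys. {\bf 339} (2015), 663--697. [arXiv:1412.0166]

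\bibitem{LM21} A. Linshaw and V. Mathai, T-duality and the exotic chiral de Rham complex, Comm. Math. Phys. {\bf 385} (2021). Section numbers refer to arXiv:2008.00632.

\bibitem{MSV} F. Malikov, V. Schechtman and A. Vaintrob, Chiral de Rham complex, Comm. Math. Phys. {\bf 204} (1999), 439--473.

\bibitem{MQ} V. Mathai and D. Quillen, Superconnections, Thom classes, and equivariant differential forms, Topology {\bf 25} (1986), 85--110.

\end{thebibliography}

\end{document}
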